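\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Cfk}{\mathfrak{C}}
\newcommand{\Tfk}{\mathfrak{T}}
\newcommand{\Zfk}{\mathfrak{Z}}
\newcommand{\cfk}{\mathfrak{c}}
\newcommand{\dfk}{\mathfrak{d}}
\newcommand{\ufk}{\mathfrak{u}}
\newcommand{\boz}{\boldsymbol{z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
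\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Eis}{\EE_{\Ocal}^{\Lcal}}
\newcommand{\tEis}{\widetilde{\EE}_{\Ocal}^{\Lcal}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Kronecker limit formula by counting lattice points]{The several-variable Kronecker limit formula over global function fields by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wei's first and second Kronecker limit formulas for several-variable Eisenstein series over global function fields, for every finite extension, every order and every rank. The two sides of each formula are shown to be the integral of one function: the number of lattice points in a box minus the volume of the box. The normalizing constants come from measuring the same box over the two fields involved. The proof needs neither one-variable Eisenstein series nor orthogonal bases of norms. Its arithmetic input is the Riemann--Roch theorem and Dirichlet's unit theorem.
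\end{abstract}

\maketitle

\section{Introduction}

The behavior of the Riemann zeta function at $s=0$ can be read off from the error made in counting integers. Write $[P]=1$ if a statement $P$ holds and $[P]=0$ otherwise, and put $\rho(y):=\lfloor y\rfloor+\frac12[y\geq 1]-y$. Partial summation gives
\[
\zeta(s)=-\frac12+s\int_0^\infty \rho(y)\,y^{-s}\,\frac{dy}{y},\qquad -1<\re(s)<1 .
\]
Thus $\zeta(0)=-\frac12$, and $\zeta'(0)$ is the total error $\int_0^\infty\rho(y)\,dy/y$. Stirling's formula evaluates this integral as $-\frac12\ln(2\pi)$.

In this paper we prove the several-variable Kronecker limit formulas of Wei \cite{Wei25} in the same way. Over a function field the count of lattice points in a large box is exact, so the error term is easy to integrate.

\subsection{Preliminaries on Berkovich Drinfeld period domains}

We recall from \cite{Wei25} the definitions that enter the statement. Let $F$ be a non-archimedean local field with valuation ring $O_F$, uniformizer $\pi_F$ and residue field of order $q_F$, normalized by $|\pi_F|_F=q_F^{-1}$. All norms on $F$-vector spaces are ultrametric. For a norm $\nu$ on $F^h$ put $B_\nu(y):=\{x\mid \nu(x)\leq y\}$. Let $\epsilon_j(\nu)$ be the least $y$ such that $B_\nu(y)$ contains a direct summand of $O_F^h$ of rank $j$. The \emph{lattice discriminant} of $\nu$ (cf.\ \cite{Tag}) is
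\[
D(\nu):=\epsilon_1(\nu)\cdots\epsilon_h(\nu),\qquad\text{so that } D(c\nu)=c^hD(\nu)\ \text{ for } c>0 .
\]

The \emph{period domain} $\Omega_F^h$ is the complement of the $F$-rational hyperplanes in the Berkovich projective space with coordinates $(X_1:\cdots:X_h)$ over a completed algebraic closure of $F$. For $x\in F^h$ let $\ell_x:=(x_1X_1+\cdots+x_hX_h)/X_h$. A point $z\in\Omega_F^h$ has a norm and an \emph{imaginary part}:
\[
\nu_z(x):=|\ell_x(z)|,\qquad \im(z):=D(\nu_z).
\]
Conversely, a norm $\nu$ determines a Gauss point $\varsigma(\nu)\in\Omega_F^h$, whose norm is a multiple of $\nu$ \cite{Ber}.

Let $k$ be a global function field of genus $g_k$ with constant field $\FF_q$. Let $\infty$ be a place of $k$, with completion $(k_\infty,|\cdot|_\infty)$ and residue field of order $q_\infty$, and let $A\subset k$ be the ring of functions with no pole outside $\infty$. For a projective $A$-module $Y\subset k^N$ of rank $N$ put $\Vert Y\Vert_A:=|a|_\infty^{-N}\#(A^N/aY)$, where $0\ne a\in A$ and $aY\subset A^N$. For $w\in k^N\setminus Y$ and nonconstant $a\in A$ one has the following functions on $\Omega^N_{k_\infty}$:
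\begin{equation}\label{eqn: e-Delta}
e_w^Y:=\ell_w\prod_{0\neq\lambda\in Y}\Big(1-\frac{\ell_w}{\ell_\lambda}\Big),\qquad
\Delta_a^Y:=a\prod_{0\neq v\in a^{-1}Y/Y}(e_v^Y)^{-1}.
\end{equation}
The \emph{Drinfeld discriminant function} $\Delta^Y$ is defined, up to a root of unity, by the relations $(\Delta^Y)^{|a|_\infty^N-1}=(\Delta_a^Y)^{q_\infty^N-1}$. The \emph{absolute discriminant} and the \emph{Drinfeld--Siegel unit} are
\begin{equation}\label{eqn: eta-u}
\eta_N^Y(z):=\Vert Y\Vert_A\cdot\im(z)\cdot|\Delta^Y(z)|^{N/(q_\infty^N-1)},\qquad
\ufk_w^Y:=\Delta^Y\cdot(e_w^Y)^{q_\infty^N-1}.
\end{equation}

\subsection{Main theorem}

Let $K/k$ be an extension of finite degree $n$, separable or not. Let $g_K$ be the genus of $K$, $\FF_K$ its constant field, $q_K:=\#\FF_K$, and $\Ocal_K$ the integral closure of $A$ in $K$. Let $K_1,\dots,K_m$ be the completions of $K$ at the places above $\infty$. Write $n_i:=[K_i:k_\infty]$ and $q_i:=q_{K_i}$. For an $A$-order $\Ocal\subset K$ put $\cfk:=\#(\Ocal_K/\Ocal)$, $q_\Ocal:=\#(\FF_K\cap\Ocal)$ and
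\begin{equation}\label{eqn: d}
\dfk(\Ocal/A):=\cfk^2\cdot q_K^{2g_K-2}\cdot q^{-n(2g_k-2)}\cdot\prod_{i=1}^m\frac{q_i}{q_\infty^{n_i}} .
\end{equation}
For $u\in K^\times$ let $\ln(u):=(n_i^{-1}\ln|u|_{K_i})_i\in\RR^m$. If $u_1,\dots,u_{m-1}$ generate $\Ocal^\times$ modulo constants, the \emph{regulator} is $\Rcal(\Ocal):=|\det(\ln|u_j|_{K_i})_{1\leq i,j<m}|$; it is $1$ when $m=1$.

Let $\Lcal\subset K^r$ be a projective $\Ocal$-module of rank $r\geq 1$ and put $N:=nr$. Set $\Vert\Lcal\Vert_\Ocal:=|a|_\infty^{-N}\#(\Ocal^r/a\Lcal)$, where $0\neq a\in A$ and $a\Lcal\subset\Ocal^r$. We fix a $k$-basis of $K^r$ and use it to identify
\[
K^r=k^N,\qquad V:=K^r\otimes_kk_\infty=\prod_{i=1}^mK_i^r=k_\infty^N .
\]
We write $Y$ for $\Lcal$ regarded as an $A$-submodule of $k^N$. For $w\in K^r$ let
\[
\Cfk_w:=\{\alpha\in\Ocal\mid\alpha w\in\Lcal\},\qquad U_w:=\{u\in\Ocal^\times\mid u\equiv1\bmod\Cfk_w\}.
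\]
Thus $U_w$ is the stabilizer of $w+\Lcal$ in $\Ocal^\times$, and $U_0=\Ocal^\times$. For $\boz=(z^{(i)})_i\in\prod_i\Omega_{K_i}^r$ define
\begin{align*}
\Eis(\boz,w,s)&:=\Vert\Lcal\Vert_\Ocal^s\sum_{\lambda\in((w+\Lcal)\setminus\{0\})/U_w}\ \prod_{i=1}^m\frac{\im(z^{(i)})^s}{\nu_{z^{(i)}}(\lambda)^{rs}},\\
\tEis(\boz,w,s)&:=(rs)^{1-m}\cdot\dfk(\Ocal/A)^{rs/2}\cdot\Eis(\boz,w,s).
\end{align*}
For $w=0$ this is the \emph{non-holomorphic} Eisenstein series, and we drop $w$ from the notation. For $w\notin\Lcal$ it is the \emph{Jacobi-type} series.

Each $\bt\in\RR^m$ gives a $k_\infty$-norm on $V$ and a point of $\Omega_{k_\infty}^N$:
\begin{equation}\label{eqn: nu-t}
\nu_\bt(x_1,\dots,x_m):=\max_{1\leq i\leq m}\ \ee^{t_i}\nu_{z^{(i)}}(x_i)^{1/n_i},\qquad \bz_\bt:=\varsigma(\nu_\bt).
\end{equation}
Let $\one:=(1,\dots,1)$ and $\Tfk_w:=\RR^m/(\ln(U_w)+\RR\one)$. This torus carries the quotient $d\bt$ of Lebesgue measure by the measure $d\tau$ on the line $\{\tau\one\}$. The \emph{Heegner cycle} $\Zfk_\Lcal(\boz;\Cfk_w)$ is the family $(\bz_\bt)_{\bt\in\Tfk_w}$, taken modulo the congruence subgroup of $\GL(Y)$ of level $\Cfk_w$; for $w=0$ it is written $\Zfk_\Lcal(\boz)$. By definition, the integral of a function $f$ along it is $\int_{\Tfk_w}f(\bz_\bt)\,d\bt$.

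\begin{thm}[{Wei \cite[Theorem 1.2.1]{Wei25}}]\label{thm: main}
The series $\Eis(\boz,s)$ and $\Eis(\boz,w,s)$ converge absolutely for $\re(s)>1$ and extend meromorphically to $\CC$. They satisfy:
\begin{itemize}
\item[(1)] \textup{(First limit formula)}
\[
\tEis(\boz,0)=-\frac{\Rcal(\Ocal)}{q_\Ocal-1},\qquad
\frac{\partial}{\partial s}\tEis(\boz,s)\Big|_{s=0}=-\frac{n_1\cdots n_m}{n(q_\Ocal-1)}\int_{\Zfk_\Lcal(\boz)}\ln\eta_{nr}^Y(\bz)\,d\bz .
\]
\item[(2)] \textup{(Second limit formula)} For $w\in K^r\setminus\Lcal$,
\[
\tEis(\boz,w,0)=0,\qquad
\frac{\partial}{\partial s}\tEis(\boz,w,s)\Big|_{s=0}=-\frac{n_1\cdots n_m\cdot r}{q_\infty^{nr}-1}\int_{\Zfk_\Lcal(\boz;\Cfk_w)}\ln|\ufk_w^Y(\bz)|\,d\bz .
\]
\end{itemize}
\end{thm}

\begin{rem}\label{rem: conventions}
We match our conventions with those of \cite{Wei25}.

(1) Our $\bz_\bt$ is written $g_{\circ,r}\cdot\bz(\boz;\bt)$ there: the Gauss point is formed in local coordinates on $V$, and the matrix $g_{\circ,r}$ converts to the global basis. We use only that \emph{the norm of $\bz_\bt$ is a multiple of $\nu_\bt$}.

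(2) The exponent $s$ on $\Vert\Lcal\Vert_\Ocal$ is as in \cite[\S6]{Wei25}; it is omitted in the introduction of that paper. The factor $q_i/q_\infty^{n_i}$ in \eqref{eqn: d} is Wei's $\dfk(K_i/k_\infty)$. We treat $\dfk(\Ocal/A)$ just as a positive number. It need not be an integer when $K/k$ is inseparable (take $K=k^{1/p}$ in characteristic $p$, with $\Ocal=\Ocal_K$ and $g_k\geq1$).

(3) The unit $\ufk_w^Y$ in \eqref{eqn: eta-u} is normalized as in the remark following \cite[Theorem 1.2.1]{Wei25}. In \cite[\S5]{Wei25} its reciprocal is printed, for which the sign in the second limit formula must be reversed. An example confirms this. For $K=k=\FF_q(T)$, $\Lcal=A=\FF_q[T]$ and $w=1/T$, the series equals $q^s+(q-1)/(1-q^{1-s})$, with derivative $-(\ln q)/(q-1)$ at $0$. Here $|e_w^Y|=q^{-1}$ and $|\Delta^Y|=q^q$, so \eqref{eqn: eta-u} gives $|\ufk_w^Y|=q$, as required.
\end{rem}

\medskip
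\noindent\refstepcounter{equation}\theequation.\ \textit{Historical development.}
One-variable limit formulas over function fields were found by Gekeler, P\'al, Kondo and Kondo--Yasuda (see the introduction of \cite{Wei20} for references), and by Wei in rank two \cite{Wei17} and in every rank \cite{Wei20}. Gekeler \cite{Gek} obtains the sizes of discriminants and division points from distribution relations and $Z$-functions of lattices. Bannai and Kobayashi \cite{BK} prove the classical limit formulas from a distribution relation.

The only earlier proof of Theorem~\ref{thm: main} that we know is the one in \cite{Wei25}. It establishes the one-variable formulas on the Berkovich domain, and then writes $\Eis$ as an integral of one-variable Eisenstein series along the Heegner cycle. This is an analogue of Hecke's integral formula \cite{Hec2}; see \cite{Yam,Bek} for extensions of number fields. The kernel of that integral is evaluated by induction on $m$. The constants are obtained from orthogonal bases, a transformation law for $D(\nu)$, a formula for restriction of scalars and a comparison of global bases.

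\subsection{Strategy of the proof}

Let $\rho(\bt)$ be the number of points of $w+\Lcal$ in the box $\{\nu_\bt\leq1\}$ minus the volume of the box, the origin being counted only in large boxes. It is a function on the cylinder $\RR^m/\ln(U_w)\cong\Tfk_w\times\RR$. The proof has three steps.
\begin{itemize}
\item[(i)] The number $\ln D(\nu)$ is determined by the mean logarithmic volume of the balls of $\nu$. Haar measure does not depend on a basis or on the field of scalars, so one comparison yields all the discriminant constants (Proposition~\ref{prop: C}).
\item[(ii)] The integral of $\rho$ along a line of the cylinder is a multiple of $\ln\eta_N^Y$ or of $\ln|\ufk_w^Y|$ (Proposition~\ref{prop: line}).
\item[(iii)] The integral of $\rho$ over the whole cylinder is a multiple of the derivative of $\tEis$ at $0$ (Theorem~\ref{thm: Laplace}). The kernel here is a product of $m$ integrals of exponentials over half-lines.
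\end{itemize}
Both limit formulas then follow from Fubini's theorem.

Several ingredients are borrowed. Unfolding a theta function over the units is Hecke's method \cite{Hec1}. Subtracting the volume term in a Mellin transform is M\"untz's device \cite[\S2.11]{Tit}. Summing an exact count as a geometric series is F.~K.~Schmidt's argument for rationality \cite[Chapter 5]{Ros}. The one-variable counting function appears in \cite[\S5]{Wei25}, where it serves to prove convergence. Step (ii) is a form of the one-variable limit formula without the variable $s$, and its summation over division points is the idea used in \cite{Wei20,Wei25} (cf.\ \cite{Gek}). What we add is step (i), and the use of the single function $\rho$ for both sides of the theorem.

\subsection{Contents}

Steps (i), (ii) and (iii) occupy Sections~\ref{sec: vol}, \ref{sec: disc} and \ref{sec: KLF}. No result of \cite{Wei20} or \cite{Wei25} is assumed. We use the equivalence of norms on a finite-dimensional space over a local field, and the following two classical theorems (see \cite[Chapters IV and VI]{Weil} and \cite[Chapter 14]{Ros}). Here $\vol_F$ is the Haar measure on $F^h$ that gives $O_F^h$ mass one.
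\begin{itemize}
\item[(RR)] (Riemann--Roch) The ring $\Ocal_K$ is discrete and cocompact in $\prod_iK_i$, of covolume $q_K^{g_K-1}$ for $\prod_i\vol_{K_i}$. In particular $A$ has covolume $q^{g_k-1}$ in $k_\infty$.
\item[(DU)] (Dirichlet) The map $\ln$ sends $\Ocal_K^\times$ onto a full lattice in the hyperplane $\sum_in_it_i=0$, with kernel $\FF_K^\times$.
\end{itemize}

\section{Norms and volumes of balls}\label{sec: vol}

\subsection{The lattice discriminant as a mean volume}

The \emph{mean} of a function $f$ on $\RR$ is $\lim_{T\to\infty}T^{-1}\int_0^Tf$. On periodic functions it is additive, and it is unchanged by substitutions $\tau\mapsto b\tau+c$ with $b>0$.

\begin{lem}\label{lem: mean}
For every norm $\nu$ on $F^h$, the function $\tau\mapsto h\tau-\ln\vol_F\big(B_\nu(\ee^\tau)\big)$ is periodic, with mean $\ln\big(q_F^{h/2}D(\nu)\big)$.
\end{lem}

\begin{proof}
The function has period $\ln q_F$, because $B_\nu(q_Fy)=\pi_F^{-1}B_\nu(y)$. Put $\Lambda:=O_F^h$, $\Lambda_y:=\Lambda\cap B_\nu(y)$ and $\epsilon_j:=\epsilon_j(\nu)$. Vectors of $\Lambda$ form a basis of a direct summand exactly when they are linearly independent modulo $\pi_F$. So the image of $\Lambda_y\to\Lambda/\pi_F\Lambda$ has dimension $\#\{j\mid\epsilon_j\leq y\}$. The kernel is $\pi_F\Lambda_{q_Fy}$, whence
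\[
\vol_F(\Lambda_y)=q_F^{-\#\{j\,\mid\,\epsilon_j>y\}}\cdot\vol_F(\Lambda_{q_Fy}).
\]
We have $\Lambda_y=\Lambda$ for large $y$ and $\Lambda_y=B_\nu(y)$ for small $y$. Iterating, we find for all small $y$
\[
-\log_{q_F}\vol_F\big(B_\nu(y)\big)=\sum_{j=1}^h\#\{b\in\ZZ_{\geq0}\mid \epsilon_j>q_F^by\}=\sum_{j=1}^h\big\lceil\log_{q_F}(\epsilon_j/y)\big\rceil .
\]
Take $y=\ee^\tau$. Since $\lceil x\rceil-x$ has average $1/2$ over a period, the lemma follows.
\end{proof}

\subsection{Comparison over the two fields}

Let $\mu$ be the Haar measure on $V$ for which the lattice $Y=\Lcal$ has covolume one. Applying (RR) to $k$ and to $K$ gives two expressions for it:
\begin{equation}\label{eqn: mu}
\mu=\frac{\vol_{k_\infty}}{\Vert Y\Vert_A\cdot q^{N(g_k-1)}}=\frac{\prod_i\vol_{K_i}}{\Vert\Lcal\Vert_\Ocal\cdot\cfk^r\cdot q_K^{r(g_K-1)}} .
\end{equation}
For a norm $\nu$ on $V=k_\infty^N$ put
\[
C(\nu):=\Vert Y\Vert_A\cdot D(\nu),\qquad\text{so that } C(\ee^\tau\nu)=\ee^{N\tau}C(\nu).
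\]

\begin{prop}\label{prop: C}
For every $\bt\in\RR^m$,
\[
C(\nu_\bt)=\dfk(\Ocal/A)^{r/2}\cdot\Vert\Lcal\Vert_\Ocal\cdot\prod_{i=1}^m\im(z^{(i)})\,\ee^{rn_it_i}.
\]
\end{prop}

\begin{proof}
Put $\tau_i:=n_i(\tau-t_i)$. Then $B_{\nu_\bt}(\ee^\tau)=\prod_iB_{\nu_{z^{(i)}}}(\ee^{\tau_i})$ and $N\tau=\sum_i(r\tau_i+rn_it_i)$. Compute the mean of $N\tau-\ln\mu\big(B_{\nu_\bt}(\ee^\tau)\big)$ by Lemma~\ref{lem: mean}, once with each expression in \eqref{eqn: mu}. After exponentiating, we get
\[
q^{N(g_k-1)}\,q_\infty^{N/2}\,C(\nu_\bt)=\Vert\Lcal\Vert_\Ocal\,\cfk^r\,q_K^{r(g_K-1)}\prod_{i=1}^mq_i^{r/2}\im(z^{(i)})\,\ee^{rn_it_i}.
\]
By \eqref{eqn: d}, this is the assertion.
\end{proof}

\section{Lattice points and Drinfeld discriminants}\label{sec: disc}

\subsection{The error term}

\begin{defn}
For $w\in k^N$ and a norm $\nu$ on $V$, put $\delta_w:=[w\in Y]$ and
\[
\theta_w(\nu):=\#\{0\neq\lambda\in w+Y\mid\nu(\lambda)\leq1\},\qquad M(\nu):=\mu\big(B_\nu(1)\big).
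\]
The \emph{error term} is
\[
\rho_w(\nu):=\theta_w(\nu)+\delta_w\cdot[C(\nu)\leq1]-M(\nu).
\]
\end{defn}

Both $\theta_w(\nu)$ and $M(\nu)$ are finite and non-increasing in $\nu$, and
\begin{equation}\label{eqn: M-scale}
M(|a|_\infty\,\nu)=|a|_\infty^{-N}M(\nu),\qquad a\in k_\infty^\times .
\end{equation}

\begin{lem}\label{lem: count}
Given $w$ and a norm $\nu_*$ on $V$, there is $c>1$ such that for every norm $\nu$,
\[
\theta_w(\nu)=0\ \text{ if }\nu\geq c\,\nu_*,\qquad\text{and}\qquad\theta_w(\nu)+\delta_w=M(\nu)\ \text{ if }\nu\leq c^{-1}\nu_* .
\]
\end{lem}

\begin{proof}
The set $w+Y$ is closed and discrete, so a small $\nu_*$-ball contains no nonzero point of it. The group $V/Y$ is compact, so a large $\nu_*$-ball maps onto it. If $B$ is a compact open subgroup containing that ball, then all fibers of $B\to V/Y$ have $\#(B\cap Y)$ points, and $\mu(B)=\#(B\cap Y)$ because $Y$ has covolume one. Take $B=B_\nu(1)$.
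\end{proof}

\subsection{The integral of the error term along a line}

\begin{prop}\label{prop: line}
Let $z\in\Omega_{k_\infty}^N$ and let $\nu$ be a positive multiple of $\nu_z$. For $w\in k^N$ the integral $I_w:=\int_\RR\rho_w(\ee^\tau\nu)\,d\tau$ converges absolutely, and
\[
I_0=-\frac1N\ln\eta_N^Y(z),\qquad I_w=-\frac{1}{q_\infty^N-1}\ln|\ufk_w^Y(z)|\quad\text{for }w\notin Y .
\]
\end{prop}

\begin{proof}
The integrand is locally bounded. By Lemma~\ref{lem: count} and \eqref{eqn: M-scale}, it vanishes for $\tau\ll0$ and is $O(\ee^{-N\tau})$ for $\tau\gg0$. So $I_w$ converges absolutely. After translating $\tau$ we may assume $\nu=\nu_z$.

Let $w\notin Y$. Put $\hat\nu(\lambda):=\nu(\lambda)$ for $\lambda\neq0$ and $\hat\nu(0):=C(\nu)^{1/N}$. Then
\[
\rho_w(\ee^\tau\nu)-\rho_0(\ee^\tau\nu)=\sum_{\lambda\in Y}\Big([\nu(w-\lambda)\leq\ee^{-\tau}]-[\hat\nu(\lambda)\leq\ee^{-\tau}]\Big).
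\]
The terms with $\nu(\lambda)>\nu(w)$ vanish identically by the ultrametric inequality, so the sum is finite. The term of index $\lambda$ has integral $\ln\big(\hat\nu(\lambda)/\nu(w-\lambda)\big)$. On the other hand, \eqref{eqn: e-Delta} gives $|e_w^Y(z)|=\nu(w)\prod_{\lambda\neq0}\nu(w-\lambda)/\nu(\lambda)$. Hence
\begin{equation}\label{eqn: Jensen}
I_w=J-\ln|e_w^Y(z)|,\qquad\text{where }J:=I_0+\tfrac1N\ln C(\nu).
\end{equation}

To find $J$, take a nonconstant $a\in A$. The lattice $a^{-1}Y$ is the union of $|a|_\infty^N$ cosets $v+Y$, so $\sum_v\theta_v(\nu')=\theta_0(|a|_\infty^{-1}\nu')$ for every norm $\nu'$. With \eqref{eqn: M-scale} this gives
\[
\sum_{v\in a^{-1}Y/Y}\rho_v(\nu')=\rho_0(|a|_\infty^{-1}\nu')-\big[1<C(\nu')\leq|a|_\infty^N\big].
\]
Put $\nu'=\ee^\tau\nu$ and integrate over $\tau$. The two terms $I_0$ cancel, leaving $\sum_{v\neq0}I_v=-\ln|a|_\infty$. By \eqref{eqn: Jensen} and \eqref{eqn: e-Delta}, this says
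\[
J=-\frac{\ln|\Delta_a^Y(z)|}{|a|_\infty^N-1}=-\frac{\ln|\Delta^Y(z)|}{q_\infty^N-1}.
\]
As $C(\nu)=\Vert Y\Vert_A\im(z)$, both formulas now follow from \eqref{eqn: Jensen} and \eqref{eqn: eta-u}.
\end{proof}

\section{Kronecker-type limit formula in several variables}\label{sec: KLF}

\subsection{Integral representation of the Eisenstein series}

Fix $w\in K^r$, and put
\[
\omega:=\#(U_w\cap\FF_K^\times),\qquad\kappa:=r\,n_1\cdots n_m/\omega .
\]
If $w\in\Lcal$, then $\omega=q_\Ocal-1$. If $w\notin\Lcal$, then $\omega=1$: for a constant $u\neq1$ in $\Ocal$, the element $u-1$ is a unit of $\Ocal$ and cannot lie in the proper ideal $\Cfk_w$.

Choose $0\neq a\in A$ with $a\Ocal_K\subset\Cfk_w$. Then $U_w$ contains every unit of $\Ocal_K$ congruent to $1$ modulo $a$, so it has finite index in $\Ocal_K^\times$. By (DU), $\ln(U_w)$ is a full lattice in the hyperplane $\sum_in_it_i=0$.

Write $\theta$, $M$, $C$, $\rho$ for the functions $\theta_w(\nu_\bt)$, $M(\nu_\bt)$, $C(\nu_\bt)$, $\rho_w(\nu_\bt)$ of $\bt$. They descend to measurable functions on the cylinder
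\[
X:=\RR^m/\ln(U_w),
\]
which we equip with Lebesgue measure. For $C$ this follows from Proposition~\ref{prop: C}. For $\theta$ and $M$ it holds because $\nu_{\bt+\ln(u)}(x)=\nu_\bt(ux)$, and $u\in U_w$ preserves $w+Y$ and $Y$, hence also $\mu$.

Let $P$ be a fundamental parallelepiped for $\ln(U_w)$ in the affine hyperplane $\{C=1\}\subset\RR^m$. It projects bijectively onto $\Tfk_w$. The map $(\bt,\tau)\mapsto\bt+\tau\one$ identifies $P\times\RR$ with $X$. In these coordinates
\begin{equation}\label{eqn: coord}
\text{the measure is }d\bt\,d\tau,\qquad\nu_{\bt+\tau\one}=\ee^\tau\nu_\bt,\qquad C=\ee^{N\tau}.
\end{equation}

\begin{thm}\label{thm: Laplace}
The series $\Eis(\boz,w,s)$ converges absolutely for $\re(s)>1$ and extends meromorphically to $\CC$. For $\re(s)<1$ the integral $\int_X\rho\,C^s$ converges absolutely and is holomorphic in $s$, and
\[
\tEis(\boz,w,s)=-\delta_w\,\frac{\kappa\vol(\Tfk_w)}{N}+\kappa s\int_X\rho\,C^s .
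\]
\end{thm}

\begin{proof}
For $0\neq\lambda\in K^r$, the condition $\nu_\bt(\lambda)\leq1$ describes the orthant $n_it_i\leq-\ln\nu_{z^{(i)}}(\lambda)$, $1\leq i\leq m$. By Proposition~\ref{prop: C}, the integral of $C^s$ over it is a product of $m$ elementary integrals. For $\re(s)>0$ we get
\[
\int_{\RR^m}[\nu_\bt(\lambda)\leq1]\,C^s=\dfk(\Ocal/A)^{rs/2}\,\Vert\Lcal\Vert_\Ocal^s\prod_{i=1}^m\frac{\im(z^{(i)})^s}{rn_is\cdot\nu_{z^{(i)}}(\lambda)^{rs}} .
\]
The left side equals $\omega^{-1}\int_X\sum_{u\in U_w}[\nu_\bt(u\lambda)\leq1]\,C^s$, and $U_w$ acts freely on $(w+\Lcal)\setminus\{0\}$. Summing over the orbits gives
\begin{equation}\label{eqn: unfold}
\tEis(\boz,w,s)=\kappa s\int_X\theta\,C^s .
\end{equation}
For real $s>0$ this holds in $[0,\infty]$ by positivity. When it is finite, the series converges absolutely and \eqref{eqn: unfold} holds at all complex points with the same real part.

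Now put $\phi:=\theta+(\delta_w-M)[\tau\leq0]$, so that
\begin{equation}\label{eqn: split}
\theta=\phi+M\,[\tau\leq0]-\delta_w[\tau\leq0],\qquad\rho=\phi-M\,[\tau>0].
\end{equation}
As $P$ is bounded, the norms $\nu_\bt$ with $\bt\in P$ lie between two multiples of a single norm. By Lemma~\ref{lem: count}, $\phi$ vanishes for large $|\tau|$, and by monotonicity $\theta$ and $M$ are bounded for bounded $\tau$. Therefore
\[
\Phi(s):=\int_X\phi\,C^s\qquad\text{and}\qquad G(s):=\int_{0<\tau\leq\ln q_\infty}M\,C^s
\]
are entire functions. By \eqref{eqn: M-scale}, increasing $\tau$ by $\ln q_\infty$ multiplies $M\,C^s$ by $q_\infty^{N(s-1)}$. Summing two geometric series, we obtain
\[
H(s):=\frac{G(s)}{q_\infty^{N(s-1)}-1}=
\begin{cases}
\phantom{-}\int_{\tau\leq0}M\,C^s&\text{if }\re(s)>1,\\[3pt]
-\int_{\tau>0}M\,C^s&\text{if }\re(s)<1,
\end{cases}
\]
with absolute convergence in both cases. Also $\int_{\tau\leq0}C^s=\vol(\Tfk_w)/(Ns)$ for $\re(s)>0$. So \eqref{eqn: split} gives the absolutely convergent integrals
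\begin{alignat*}{2}
\int_X\theta\,C^s&=\Phi(s)+H(s)-\delta_w\frac{\vol(\Tfk_w)}{Ns}&\qquad&\text{for }\re(s)>1,\\
\int_X\rho\,C^s&=\Phi(s)+H(s)&&\text{for }\re(s)<1.
\end{alignat*}
The function $\Phi+H$ is meromorphic on $\CC$ and holomorphic off the line $\re(s)=1$. Together with \eqref{eqn: unfold}, this proves the theorem.
\end{proof}

\subsection{The first and second limit formulas}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Convergence and continuation are part of Theorem~\ref{thm: Laplace}. That theorem, \eqref{eqn: coord} and Fubini's theorem give
\[
\tEis(\boz,w,0)=-\delta_w\frac{\kappa\vol(\Tfk_w)}{N},\qquad
\frac{\partial}{\partial s}\tEis(\boz,w,s)\Big|_{s=0}=\kappa\int_{\Tfk_w}\Big(\int_\RR\rho_w(\ee^\tau\nu_\bt)\,d\tau\Big)d\bt .
\]
The inner integral is a well-defined integrable function on $\Tfk_w$, and Proposition~\ref{prop: line} evaluates it at $z=\bz_\bt$.

If $w\notin\Lcal$, then $\delta_w=0$, $\kappa=rn_1\cdots n_m$, and the inner integral is $-\ln|\ufk_w^Y(\bz_\bt)|/(q_\infty^{nr}-1)$. This is (2).

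If $w=0$, then $\kappa/N=n_1\cdots n_m/\big(n(q_\Ocal-1)\big)$ and the inner integral is $-N^{-1}\ln\eta_{nr}^Y(\bz_\bt)$. This gives the derivative in (1). Finally, $\vol(\Tfk_0)$ is the absolute value of the determinant with rows $\ln(u_1),\dots,\ln(u_{m-1}),\one$. Multiply the $i$-th column by $n_i$, and then add all the other columns to the last one, which becomes $(0,\dots,0,n)^{\mathrm t}$. This shows that $n_1\cdots n_m\vol(\Tfk_0)=n\,\Rcal(\Ocal)$. Hence $\tEis(\boz,0)=-\Rcal(\Ocal)/(q_\Ocal-1)$.
\end{proof}

\end{document}
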